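\documentclass[aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title{Quantum return under random probing:\\
Exact fluctuations and universal bounds beyond the quantized mean}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A closed quantum system probed after independent random time steps is found again in its initial state after $N$ measurements on average, where $N$ is the dimension of the accessible Hilbert space. We extend this quantization law from the mean to the distribution. For every Hamiltonian and every distribution of time steps with finite mean, we bound the generating function of the return by a capacity of the energy spectrum. We also obtain the variance exactly, in terms of a resistor network on the energy levels. The variance is at least $sN(N-1)$, where $s$ is the infimum of the power spectrum of the measurement times, and this bound is optimal. Every distribution with a density has $s>0$. For Poissonian probing, every convex function of the number of measurements has at least the mean that it has for classical uniform sampling of $N$ sites. As an application we prove two formulas for the tight-binding ring that were conjectured by Kessler, Barkai and Ziegler.
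\end{abstract}

\maketitle

\section{Introduction}

A closed quantum system with Hamiltonian $H$, prepared in the state $|\Psi\rangle$, is in the state $e^{-iH\tau}|\Psi\rangle$ after a time $\tau$ (we set $\hbar=1$). To find out when it comes back, one can interrupt this evolution at the times $t_n=\tau_1+\cdots+\tau_n$ by projective measurements that ask whether the state is $|\Psi\rangle$. A negative answer removes the component along $|\Psi\rangle$, and the first positive answer ends the experiment. This monitored evolution defines two random variables: the number $k$ of measurements up to the first detected return (FDR), and the FDR time $t=t_k$.

The mean values are well understood.
(i) For a fixed time step, Gr\"unbaum et al.\ showed that $\overline k$ is a winding number, equal to the dimension $N$ of the accessible Hilbert space~\cite{GVWW}.
(ii) For independent, identically distributed time steps, Ziegler, Barkai and Kessler obtained $\overline k=N$ and $\overline t=N\langle\tau\rangle$ and identified $N$ with an averaged Berry phase~\cite{ZBK,KBZ}.
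(iii) The mean is quantized for all unital channels~\cite{SKKA}, with extensions to subspaces~\cite{GLV} and to weak measurements~\cite{ZHT,Z26}.

Less is known beyond the mean. For a fixed time step the variance can be expressed through the zeros of a polynomial~\cite{GVWW}, which has been used to study resonances and the Zeno regime~\cite{Yin}. For random time steps, Refs.~\cite{ZBK,KBZ} reduce higher moments to the inversion of an $N^2\times N^2$ matrix. Ref.~\cite{ZBK} carries this out for a two-level system. Ref.~\cite{KBZ} relates $\overline{t^2}$ to $\overline{k^2}$ and gives formulas for a ring, inferred from small sizes and checked numerically. Poissonian probing has been solved for particular Hamiltonians~\cite{KM,DM}. Recently W\'ojcik calculated the variance for a coined walk on a ring in the limit of rare measurements, where the walk dephases between them~\cite{Wojcik}.

This leaves the following questions for a general Hamiltonian.
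(1) Does the integer $N$ constrain the whole distribution of the FDR?
(2) What is the variance?
(3) Can a suitable Hamiltonian make the return sharp although the measurement times are random?
(4) When can interference give smaller fluctuations, or a shorter tail, than classical sampling of $N$ sites?

Our starting point is the operator sum used for the mean in Ref.~\cite{SKKA}, together with the corresponding sum for the second moment, which also appears in Ref.~\cite{Wojcik}. The new steps are a positive quadratic form that retains all coherences, and a determinant inequality for the averaged evolution. The first has classical relatives in the potential theory of random walks~\cite{Spitzer} and in the variational principles for non-reversible Markov chains~\cite{GL,HM}.

Sect.~\ref{sect:model} contains the definitions and Sect.~\ref{sect:summary} the results. After three reference cases in Sect.~\ref{sect:fixed}, we set up the averaged evolution in Sect.~\ref{sect:products}. The results are proved in Sects.~\ref{sect:gen}--\ref{sect:tail} and applied to the ring in Sect.~\ref{sect:example}. Sect.~\ref{sect:discussion} discusses their scope. Three auxiliary calculations are given in Apps.~\ref{app:norm}--\ref{app:residue}.

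\section{Return statistics and the spectrum of the clock}
\label{sect:model}

The time steps $\tau_n\ge0$ are independent and identically distributed. We call their distribution the \emph{clock}, write $\langle\dots\rangle$ for the average over it, and assume $0<m:=\langle\tau\rangle<\infty$. With $Q=|\Psi\rangle\langle\Psi|$ and $P={\bf 1}-Q$, the amplitude for the FDR at the $n$th measurement is
\beq
\phi_n=\langle\Psi|e^{-iH\tau_n}Pe^{-iH\tau_{n-1}}\cdots Pe^{-iH\tau_1}|\Psi\rangle .
\eeq
As in Ref.~\cite{ZBK}, an overline denotes the average over outcomes and time steps,
$\overline{f(k,t)}=\sum_{n\ge1}\langle f(n,t_n)|\phi_n|^2\rangle$.
The variances of $k$ and $t$ refer to this average. The joint generating function is
\beq
F(z,\epsilon)=\overline{z^ke^{-\epsilon t}}\ ,\qquad 0<z\le1,\quad\epsilon\ge0 .
\eeq

Let $\chi(\omega)=\langle e^{-i\omega\tau}\rangle$. Where $\chi(\omega)\ne1$ we define real functions $S$ and $I$ by
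\beq
\frac{1}{1-\chi(\omega)}=\frac{1+S(\omega)}{2}+iI(\omega)\ ,\qquad\text{so that}\qquad
S=\frac{1-|\chi|^2}{|1-\chi|^2}\ge0 .
\label{S}
\eeq
The function $S(\omega)=\lim_{M\to\infty}M^{-1}\langle|\sum_{n\le M}e^{i\omega t_n}|^2\rangle$ is the power spectrum of the measurement times~\cite{Bartlett}. We put
\beq
s=\inf\{S(\omega):\chi(\omega)\ne1\}\ ,\qquad c=\frac{1+s}{2} .
\eeq
A fixed time step has $S\equiv0$. The Poissonian clock, with exponentially distributed steps, has $S\equiv1$.

A clock is called an \emph{$\eta$-thinning} ($0<\eta<1$) if it arises from another clock when each scheduled measurement is performed independently with probability $\eta$. Only performed measurements are counted in $k$. A \emph{Cox clock} is an $\eta$-thinning for every $\eta$. Gamma distributions of shape $\kappa\le1$, including the exponential distribution, are Cox clocks~\cite{Yannaros}. App.~\ref{app:clocks} shows that
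\beq
0<s\le1\ \ \text{(any density)},\qquad
s\ge1-\eta\ \ \text{($\eta$-thinning)},\qquad
s=\min(1,1/\kappa)\ \ \text{(gamma)} .
\label{svalues}
\eeq

The Hilbert space is finite-dimensional, and we restrict it to its accessible part. Two energies with $\chi(E-E')=1$ have the same phase factor for almost every time step, so we combine their eigenspaces. The nonzero projections of $|\Psi\rangle$ onto the combined eigenspaces span a subspace that the monitored evolution never leaves. Its dimension is $N$, and we assume $N\ge2$. After normalizing these projections and choosing one energy for each, we have
\beq
|\Psi\rangle=\sum_{j=1}^N\sqrt{p_j}\,|E_j\rangle\ ,\qquad p_j>0\ ,\qquad
\chi(\omega_{jl})\ne1\quad(j\ne l),
\label{accessible}
\eeq
where $\omega_{jl}=E_j-E_l$. We abbreviate $S_{jl}=S(\omega_{jl})$ and $I_{jl}=I(\omega_{jl})$. Note that $S_{jl}=S_{lj}$ and $I_{jl}=-I_{lj}$.

\section{Summary and Results}
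\label{sect:summary}

The following results hold for every $H$ and $|\Psi\rangle$. They refine the quantization law $\overline k=N$, $\overline t=Nm$, which we recover along the way.

\medskip\noindent
{\bf A. Generating function.} For $(z,\epsilon)\ne(1,0)$ let
\beq
D_{jl}=z\langle e^{-(\epsilon+i\omega_{jl})\tau}\rangle\ ,\qquad
K_{jl}=\frac{1}{1-D_{jl}}\ ,\qquad R_{jl}=\re K_{jl} .
\label{DKR}
\eeq
Then $1-F$ is bounded by the capacity of the energy levels with respect to the kernel $R$:
\beq
1-F(z,\epsilon)\le\Big[\min_x\sum_{j,l}R_{jl}x_jx_l\Big]^{-1},
\label{capacity}
\eeq
where $x$ runs over probability vectors. The right-hand side does not depend on the weights $p_j$. Eliminating the energies as well gives, for $0<z<1$ and $y>0$,
\beq
1-\overline{z^k}\le\frac{N(1-z)}{1+(N-1)(1-z)c_z}\ ,\qquad c_z=\frac{c}{z+c(1-z)},
\label{pgf}
\eeq
\beq
\overline{e^{-yt/\overline t}}\ge1-\frac{y}{1+cy}\ ,\qquad
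\overline{\,|t/\overline t-1|\,}\ge\frac{s^2}{(1+s)(2+s)} .
\label{laplace}
\eeq

\medskip\noindent
{\bf B. Variance.} Connect every two levels by a conductance $C_{jl}$ and feed a current $J_j$ into level $j$, where
\beq
C_{jl}=p_jp_l(1+S_{jl})\ ,\qquad J_j=\sum_{l\ne j}(p_j+p_l)I_{jl} .
\label{network}
\eeq
The currents sum to zero. Let $W=\sum_{j<l}C_{jl}(V_j-V_l)^2$ be the dissipated power, with potentials determined by $\sum_{l\ne j}C_{jl}(V_j-V_l)=J_j$. Then
\beq
\boxed{\ \Var(k)=\sum_{j\ne l}S_{jl}+\sum_{j\ne l}(1+S_{jl})\frac{(p_j-p_l)^2}{4p_jp_l}+2W\ }
\label{variance}
\eeq
where the sums run over ordered pairs. All three terms are nonnegative, and
\beq
\Var(k)\ge\sum_{j\ne l}S(E_j-E_l)\ge sN(N-1)\ ,\qquad \Var(t)\ge s\,\overline t^{\,2} .
\label{uncertainty}
\eeq
For every $N$ and every $0\le s<1$, some clock and Hamiltonian give equality throughout Eq.~(\ref{uncertainty}). For $s=1$ equality is approached. In the other direction,
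\beq
\overline{k(k-1)}\le\sum_{j\ne l}\frac{(p_j+p_l)^2}{2p_jp_l\,(1-\langle\cos\omega_{jl}\tau\rangle)},
\label{upper}
\eeq
with equality for $N=2$.

\medskip\noindent
{\bf C. Threshold for a quantum advantage.} Let $k_{\rm cl}$ be the number of independent uniform draws from $N$ sites needed to hit a given site. It is geometric with mean $N$ and variance $N(N-1)$. For a clock with a density the following are equivalent:
\begin{enumerate}
\item[(a)] $S(\omega)\ge1$ for all $\omega\ne0$;
\item[(b)] $\overline{z^k}\ge\overline{z^{k_{\rm cl}}}$ for all $0<z<1$ and all $N$, $H$, $|\Psi\rangle$;
\item[(c)] $\Var(k)\ge N(N-1)$ for all $N$, $H$, $|\Psi\rangle$.
\end{enumerate}

\noindent
{\bf D. Tail and higher moments.} Write $x_+=\max(x,0)$. If the clock is an $\eta$-thinning, then for all $n\ge1$
\beq
\overline{(k-n)_+}\ge(N-1)\,b^{1-n}\ ,\qquad b=1+\frac{(1-\eta)^{-1/(N-1)}-1}{\eta} .
\label{tail}
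\eeq
The decay rate $\log b$ is optimal for every $N$ and $\eta$. For a Cox clock,
\beq
\overline{f(k)}\ge\overline{f(k_{\rm cl})}\qquad\text{for every convex function }f .
\label{convex}
\eeq
For the Poissonian clock we also have $\overline{f(t)}\ge\int_0^\infty f(Nmu)e^{-u}du$ for every convex $f$. The choice $f(k)=\pm k$ in Eq.~(\ref{convex}) is the quantization law. Other choices bound all higher moments and all exponential moments.

\section{Fixed time step and two other reference cases}
\label{sect:fixed}

With a fixed step $\tau_0$, the integer $N$ gives no lower bound on the fluctuations. Take $E_j=2\pi j/(N\tau_0)$ and $p_j=1/N$. The states $e^{-iHn\tau_0}|\Psi\rangle$ with $0\le n<N$ are then orthonormal and are permuted cyclically, so $k=N$ with certainty. We call this system the \emph{cyclic shift}.

Now perform each measurement only with probability $\eta$. This \emph{geometric clock} has $S\equiv1-\eta$ (App.~\ref{app:clocks}). The cyclic shift is detected on its $M$th circuit, where $M$ is geometric with mean $1/\eta$, as in the ballistic walk of Ref.~\cite{Wojcik}. Thus $t=MN\tau_0$, and $k-1$ is binomial with $M(N-1)$ trials and success probability $\eta$. It follows that
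\beq
\Var(k)=(1-\eta)N(N-1)\ ,\qquad \Var(t)=(1-\eta)\overline t^{\,2}\ ,\qquad
\overline{z^k}=\frac{\eta z(1-\eta+\eta z)^{N-1}}{1-(1-\eta)(1-\eta+\eta z)^{N-1}} .
\eeq
The first two expressions saturate Eq.~(\ref{uncertainty}). The third has radius of convergence $b$, so the rate in Eq.~(\ref{tail}) is attained.

Finally, take a clock with a density, $p_j=1/N$ and $E_j=j\Lambda$ with $\Lambda\to\infty$. Then $\chi(\omega_{jl})\to0$ for $j\ne l$, and averaging over a step erases all coherences between levels. The averaged state before each measurement becomes proportional to ${\bf 1}$, so $k$ tends to $k_{\rm cl}$ in distribution. Eq.~(\ref{variance}) gives $\Var(k)\to N(N-1)$.

\section{Averaged operator products}
\label{sect:products}

We define two positive maps on $N\times N$ matrices,
\beq
\Phi(X)=z\langle e^{-\epsilon\tau}e^{-iH\tau}Xe^{iH\tau}\rangle\ ,\qquad\Gamma(X)=P\Phi(X)P .
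\eeq
In the energy basis $[\Phi(X)]_{jl}=D_{jl}X_{jl}$. With $g=D_{jj}=z\langle e^{-\epsilon\tau}\rangle$ we have $\Phi({\bf 1})=g{\bf 1}$ and $\Tr\Phi(X)=g\Tr X$. Since the steps are independent,
\[
z^n\langle e^{-\epsilon t_n}|\phi_n|^2\rangle=\Tr[Q\,\Phi\Gamma^{n-1}(Q)] .
\]
The spectral radius of $\Gamma$ is smaller than one, also at $(z,\epsilon)=(1,0)$ (App.~\ref{app:norm}). Therefore the positive semidefinite matrices
\beq
\Sigma=\sum_{n\ge0}\Gamma^n(Q)\ ,\qquad Y=\sum_{n\ge0}\Gamma^n(P)
\eeq
exist and are continuous in $(z,\epsilon)$. Applying $\sum_n\Gamma^n$ to
\beq
\Gamma(Q)=gP-\Gamma(P)
\label{telescope}
\eeq
gives $\Sigma={\bf 1}-(1-g)Y$. Moreover,
\[
F=\Tr[Q\Phi(\Sigma)]=\Tr\Phi(\Sigma)-\Tr\Gamma(\Sigma)=g\Tr\Sigma-(\Tr\Sigma-1),
\]
so that
\beq
1-F=(1-g)\Tr\Sigma=N(1-g)-(1-g)^2\Tr Y .
\label{FY}
\eeq
Expansion at $(1,0)$ yields $F(1,0)=1$ and
\beq
\overline k=N,\qquad\overline t=Nm,\qquad
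\overline{k(k-1)}=2\Tr Y\big|_{(1,0)},\qquad
\Var(t)=m^2\Var(k)+N\Var(\tau).
\label{moments}
\eeq
The first, second and fourth relations are known~\cite{ZBK,KBZ}. If $\langle\tau^2\rangle=\infty$, both sides of the fourth are infinite, because $t\ge\tau_1$.

It remains to understand $Y$. It satisfies $Y|\Psi\rangle=0$ and $Y=PXP$ with the Hermitian matrix $X={\bf 1}+\Phi(Y)$. Since $Q$ has rank one,
\[
PXP=X-|v\rangle\langle\Psi|-|\Psi\rangle\langle v|\ ,\qquad
|v\rangle=X|\Psi\rangle-\tfrac12\langle\Psi|X|\Psi\rangle|\Psi\rangle .
\]
We write $\langle E_j|v\rangle=\sqrt{p_j}\,\alpha_j$ and $\alpha_j=a_j+i\beta_j$ with real $a_j,\beta_j$. Then
\beq
(1-D_{jl})Y_{jl}=\delta_{jl}-\sqrt{p_jp_l}\,w_{jl}\ ,\qquad
w_{jl}=\alpha_j+\alpha_l^*=a_j+a_l+i(\beta_j-\beta_l).
\label{master}
\eeq

We will use the following identity twice. For every Hermitian matrix $K$,
\beq
2\re\sum_{j,l}p_jp_l\,\alpha_j^*K_{jl}w_{jl}=\sum_{j,l}p_jp_l\,(\re K_{jl})\,|w_{jl}|^2 .
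\label{quadratic}
\eeq
To prove it, exchange $j$ and $l$ in the sum on the left and take the complex conjugate. This leaves the real part unchanged. Because $K_{lj}w_{lj}=(K_{jl}w_{jl})^*$, it replaces $\alpha_j^*$ by $\alpha_l$. Adding the two versions and using $\alpha_j^*+\alpha_l=w_{jl}^*$ gives Eq.~(\ref{quadratic}).

\section{The generating function}
\label{sect:gen}

\subsection{Capacity of the energy levels}

Let $(z,\epsilon)\ne(1,0)$, so that $|D_{jl}|\le g<1$ and $R_{jl}>0$. The diagonal of Eq.~(\ref{master}) shows that
\[
x_j:=2p_ja_j=1-(1-g)Y_{jj}=\Sigma_{jj}\ge0\ ,\qquad A:=\sum_jx_j=\Tr\Sigma\ge1 .
\]
We solve Eq.~(\ref{master}) for $Y_{jl}$ and insert the result into $Y|\Psi\rangle=0$. This gives
\[
\frac{1}{1-g}=\sum_lp_lK_{jl}w_{jl}\qquad(j=1,\dots,N).
\]
Now we multiply by $2p_j\alpha_j^*$, sum over $j$ and take the real part. Eq.~(\ref{quadratic}) and $|w_{jl}|^2\ge(a_j+a_l)^2\ge4a_ja_l$ lead to
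\beq
\frac{A}{1-g}=\sum_{j,l}p_jp_lR_{jl}|w_{jl}|^2\ge\sum_{j,l}R_{jl}x_jx_l .
\label{energy}
\eeq
The vector $x/A$ is a probability vector, and $1-F=(1-g)A$ by Eq.~(\ref{FY}). This proves Eq.~(\ref{capacity}).

The bound is an equality for the cyclic shift, with any clock on the multiples of $\tau_0$ that satisfies Eq.~(\ref{accessible}). In this case $\Phi$ and $|\Psi\rangle$ are invariant under a cyclic relabeling of the levels. Hence $\alpha_j$ does not depend on $j$, and Eq.~(\ref{energy}) is an equality with uniform $x$. The matrix $R_{jl}=\re\sum_{n\ge0}z^n\langle e^{-\epsilon t_n}e^{-i(E_j-E_l)t_n}\rangle$ (with $t_0=0$) is circulant and positive semidefinite, so the uniform vector is a minimizer.

\subsection{Bounds that depend only on the clock}

For $\epsilon=0$ and $j\ne l$ put $K^0=1/[1-\chi(\omega_{jl})]$, which has $\re K^0\ge c$. Using $\re(1/\zeta)\le1/\re\zeta$ for $\re\zeta>0$, we get
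\[
(1-z)R_{jl}=1-\re\frac{z}{z+(1-z)K^0}\ge1-\frac{z}{z+(1-z)c}=(1-z)c_z .
\]
On the diagonal $R_{jj}=1/(1-z)\ge c_z$. Every probability vector has $\sum_jx_j^2\ge1/N$, and therefore
\[
\sum_{j,l}R_{jl}x_jx_l\ge c_z+\frac1N\Big(\frac{1}{1-z}-c_z\Big).
\]
Together with Eq.~(\ref{capacity}) this is Eq.~(\ref{pgf}).

For $z=1$ we consider the positive harmonic function
\[
h(\omega,\epsilon)=\re\frac{1+\langle e^{-(\epsilon+i\omega)\tau}\rangle}{1-\langle e^{-(\epsilon+i\omega)\tau}\rangle}
\]
on the half-plane $\epsilon>0$. It satisfies $h(\omega_{jl},\epsilon)=2R_{jl}-1$. By the Herglotz theorem, $h$ is a nonnegative multiple of $\epsilon$ plus the Poisson integral of a positive measure. The density of the absolutely continuous part of this measure is the boundary value of $h$ almost everywhere~\cite{Garnett}, here $S(\omega)\ge s$. (The set where $\chi=1$ is a proper closed subgroup of the real line and hence countable.) The measure also has an atom at $\omega=0$ of mass $\lim_{\epsilon\to0}\pi\epsilon h(0,\epsilon)=2\pi/m$. Keeping only these two parts gives
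\[
h(\omega,\epsilon)\ge s+\frac{2\epsilon}{m(\omega^2+\epsilon^2)}\ ,\qquad\text{hence}\qquad
R_{jl}\ge c+\frac{\delta_{jl}}{m\epsilon} .
\]
The minimum in Eq.~(\ref{capacity}) is thus at least $c+1/(Nm\epsilon)$. With $y=Nm\epsilon$ this is the first inequality in Eq.~(\ref{laplace}).

For the second, assume $s>0$ and put $u=t/\overline t$. We have $e^{-yu}-e^{-y}\le y(1-u)_+$ and $2\,\overline{(1-u)_+}=\overline{|u-1|}$. With $e^{-y}\le1-y+y^2/2$ it follows that
\[
\overline{|u-1|}\ge\frac2y\Big(1-\frac{y}{1+cy}-e^{-y}\Big)\ge y\,\frac{s-cy}{1+cy} .
\]
The choice $y=s/(1+s)$ completes the proof of Result A.

\section{The variance}
\label{sect:var}

\subsection{Resistor network}

From now on $(z,\epsilon)=(1,0)$. The diagonal of Eq.~(\ref{master}) then fixes $a_j=1/(2p_j)$. For $j\ne l$ we have $K_{jl}=(1+S_{jl})/2+iI_{jl}$ and $Y_{jl}=-\sqrt{p_jp_l}K_{jl}w_{jl}$. The condition $Y|\Psi\rangle=0$ now determines the diagonal elements,
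\beq
Y_{jj}=\sum_{l\ne j}p_lK_{jl}w_{jl} .
\label{Yjj}
\eeq
These are real. The imaginary part of Eq.~(\ref{Yjj}), multiplied by $2p_j$, therefore reads
\[
\sum_{l\ne j}C_{jl}(\beta_j-\beta_l)+J_j=0 .
\]
This is Kirchhoff's law for the network (\ref{network}) with $V_j=-\beta_j$. All conductances are positive, so the potentials are unique up to a constant.

Next we multiply Eq.~(\ref{Yjj}) by $2p_j\alpha_j^*$, whose real part is one, sum over $j$ and take the real part. Eq.~(\ref{quadratic}), with the diagonal of $K$ set to zero, gives
\beq
\overline{k(k-1)}=2\Tr Y=\sum_{j\ne l}C_{jl}|w_{jl}|^2
=\sum_{j\ne l}(1+S_{jl})\frac{(p_j+p_l)^2}{4p_jp_l}+2W .
\label{factorial}
\eeq
Subtracting $N(N-1)$ yields Eq.~(\ref{variance}) and the bound on $\Var(k)$. For finite $\langle\tau^2\rangle$ we have $\Var(\tau)/m^2=\lim_{\omega\to0}S(\omega)\ge s$. Eq.~(\ref{moments}) then gives $\Var(t)\ge m^2[sN(N-1)+sN]=s\overline t^{\,2}$.

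For the upper bound we use Thomson's principle~\cite{DS}: $W$ is the minimum of $\sum_{j<l}\theta_{jl}^2/C_{jl}$ over all antisymmetric flows with $\sum_{l\ne j}\theta_{jl}=J_j$. The flow $\theta_{jl}=(p_j+p_l)I_{jl}$ is admissible, and for $N=2$ it is the only one. Inserting it into Eq.~(\ref{factorial}) and using $(R_{jl}^2+I_{jl}^2)/R_{jl}=1/[1-\re\chi(\omega_{jl})]$ gives Eq.~(\ref{upper}). With Sect.~\ref{sect:fixed}, this proves Result B.

If $S$ is constant, Kirchhoff's law is solved by $V_j=J_j/[(1+s)p_j]$, and $W=\sum_jJ_jV_j$. Then
\beq
\Var(k)=sN(N-1)+\frac{1+s}{2}\Big(\sum_j\frac1{p_j}-N^2\Big)+\frac{2}{1+s}\sum_j\frac{J_j^2}{p_j} .
\label{flat}
\eeq
This closed form covers the Poissonian clock, where $s=1$ and $I=-1/(m\omega)$. It also covers the geometric clock, where $s=1-\eta$ and $I=-(\eta/2)\cot(\omega\tau_0/2)$. Setting $\eta=1$ gives the variance for a fixed time step directly from $\{E_j,p_j\}$, without finding the zeros of a polynomial.

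\subsection{Comparison with uniform sampling}

We now prove Result C. If (a) holds, then $s=1$ and $c_z=1$. Eq.~(\ref{pgf}) becomes
\[
\overline{z^k}\ge\frac{z}{N-(N-1)z}=\overline{z^{k_{\rm cl}}},
\]
which is (b). Both sides have the same value and first derivative at $z=1$. Their second derivatives are therefore ordered, and (b) implies (c).

Suppose that (a) fails, so that $S_*=S(\omega_*)<1$ for some $\omega_*\ne0$, and put $I_*=I(\omega_*)$. Choose $p_j=1/N$, $E_1=\omega_*$, $E_2=0$ and $E_j=j\Lambda$ for $j\ge3$. As $\Lambda\to\infty$, the Riemann--Lebesgue lemma gives $S_{jl}\to1$ and $I_{jl}\to0$ for all pairs except $\{1,2\}$. The power $W$ is continuous in these data.

In the limiting network a current $2I_*/N$ flows from level 1 to level 2. By symmetry, all other levels lie at the midpoint potential. The effective conductance is thus $[(1+S_*)+(N-2)]/N^2$, and
\beq
\lim_{\Lambda\to\infty}\Var(k)=N(N-1)-2(1-S_*)+\frac{8I_*^2}{N-1+S_*} .
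\eeq
This is smaller than $N(N-1)$ for $N>1+4I_*^2/(1-S_*)$. Hence (c) fails for sufficiently large finite $N$ and $\Lambda$.

\section{The tail of the distribution}
\label{sect:tail}

\subsection{Number of measurements}

We have $\Prob(k>n)=\Tr\Gamma^n(Q)$. Summing over $n$ with the help of Eq.~(\ref{telescope}) gives
\beq
\overline{(k-n)_+}=\sum_{i\ge n}\Prob(k>i)=\Tr\Gamma^{n-1}(P)\qquad(n\ge1).
\label{stoploss}
\eeq
Let $\det'$ denote the determinant on the range of $P$. Let $\sigma=P\sigma P$ be positive definite on this range. We claim that, for an $\eta$-thinning,
\beq
{\det}'\,\Gamma(\sigma)\ge b^{-(N-1)}\,{\det}'\sigma .
\label{det}
\eeq

First, $\rho=\Phi(\sigma)$ is invertible. Indeed, $S\ge1-\eta>0$ implies $|\chi(\omega_{jl})|<1$ for $j\ne l$, so that $\Tr[\Phi(Q)^2]=\sum_{j,l}p_jp_l|\chi(\omega_{jl})|^2<1$. Thus $\Phi(P)={\bf 1}-\Phi(Q)$ is positive definite, and $\rho$ dominates a positive multiple of it.

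Let $\Phi_0$ be the averaged unitary evolution for the clock before thinning. Then $\Phi=\eta\sum_{n\ge1}(1-\eta)^{n-1}\Phi_0^n$, and hence
\[
\rho=\Phi_0\big(\eta\sigma+(1-\eta)\rho\big).
\]
Since $\log\det$ is concave and invariant under unitary conjugation, Jensen's inequality gives $\det\rho\ge\det[\eta\sigma+(1-\eta)\rho]$. The matrix $\rho^{-1/2}\sigma\rho^{-1/2}$ has one zero eigenvalue and positive eigenvalues $b_1,\dots,b_{N-1}$. In terms of these,
\[
1\ge(1-\eta)\prod_{i=1}^{N-1}(1-\eta+\eta b_i)
\ge(1-\eta)\Big[1-\eta+\eta\Big(\prod_ib_i\Big)^{1/(N-1)}\Big]^{N-1},
\]
where the second step is the superadditivity of the geometric mean. By the definition of $b$, this says that $\prod_ib_i\le b^{N-1}$.

The $b_i$ are also the nonzero eigenvalues of $\sigma^{1/2}\rho^{-1}\sigma^{1/2}$. The Schur complement formula gives $P\rho^{-1}P\ge(P\rho P)^{-1}$ on the range of $P$. Therefore
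\[
\prod_ib_i={\det}'\sigma\;{\det}'(P\rho^{-1}P)\ge\frac{{\det}'\sigma}{{\det}'\,\Gamma(\sigma)},
\]
which proves Eq.~(\ref{det}).

We iterate Eq.~(\ref{det}) from $\sigma=P$ and use the inequality of arithmetic and geometric means, $\Tr\sigma\ge(N-1)(\det'\sigma)^{1/(N-1)}$. With Eq.~(\ref{stoploss}) this gives Eq.~(\ref{tail}).

For a Cox clock we may let $\eta\to0$. Then $b\to N/(N-1)$, and
\[
\overline{(k-n)_+}\ge N(1-1/N)^n=\overline{(k_{\rm cl}-n)_+} .
\]
The inequality between the two averages extends to all real $n$, because both are linear between integers and agree for $n\le1$. For variables with equal means, this is equivalent to the ordering of all convex averages~\cite{SS}. Eq.~(\ref{convex}) follows.

\subsection{FDR time}

For the Poissonian clock, the undetected part of the state evolves with the generator
\[
{\cal L}X=-i[H,X]+(PXP-X)/m ,
\]
so that $\Prob(t>u)=\Tr e^{u{\cal L}}Q$. Put $\rho(u)=e^{u{\cal L}}{\bf 1}$. The contribution without any measurement shows that $\rho(u)\ge e^{-u/m}{\bf 1}$. From ${\cal L}{\bf 1}=-Q/m$ and $\overline t=Nm$ we obtain
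\[
m\Tr\rho(u)=Nm-\int_0^u\Prob(t>u')\,du'=\overline{(t-u)_+} .
\]
The commutator does not change the determinant, and the Cauchy--Schwarz inequality gives
\[
m\frac{d}{du}\log\det\rho=\Tr(\rho^{-1}P\rho P)-N
=\langle\Psi|\rho|\Psi\rangle\langle\Psi|\rho^{-1}|\Psi\rangle-2\ge-1 .
\]
Hence $\overline{(t-u)_+}\ge Nm(\det\rho)^{1/N}\ge Nm\,e^{-u/(Nm)}$. The last expression is the corresponding average for an exponential variable of mean $Nm$. This completes the proof of Result D.

\section{Example: tight-binding ring}
\label{sect:example}

For the Poissonian clock the last term of Eq.~(\ref{flat}) can be written in a second way. Let $|\lambda_n\rangle$, $n=1,\dots,N-1$, be the normalized eigenstates of $PHP$ in the accessible space that are orthogonal to $|\Psi\rangle$. Put $\nu_n=|\langle\lambda_n|H|\Psi\rangle|^2$. The identity of App.~\ref{app:residue} then gives, for any Hamiltonian,
\beq
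\overline{k^2}=N(N-1)+\sum_{j=1}^N\frac1{p_j}+\frac1{m^2}\sum_{n=1}^{N-1}\frac1{\nu_n} .
\label{poisson}
\eeq
The sum over $1/p_j$ survives for rare measurements, and a matrix version of it occurs in the model of Ref.~\cite{Wojcik}. The last sum contains the entire effect of coherence. For a symmetric two-level system with energies $\pm\gamma$ we get $\overline{k^2}=6+1/(m\gamma)^2$, in agreement with Ref.~\cite{ZBK}.

Now consider a ring of $L\ge3$ sites with $H=-\gamma\sum_x(|x\rangle\langle x+1|+|x+1\rangle\langle x|)$ and $|\Psi\rangle=|0\rangle$. The accessible states are those symmetric under $x\to-x$, so $N=\lfloor L/2\rfloor+1$. The levels are $-2\gamma\cos(2\pi j/L)$ with integer $0\le j\le L/2$. Their weights are $1/L$ for $j=0$ and $j=L/2$, and $2/L$ otherwise. Thus $\sum_j1/p_j$ equals $(L^2+3L)/4$ for odd $L$ and $(L^2+6L)/4$ for even $L$.

Removing site $0$ leaves an open chain. Its symmetric eigenstates are $\sqrt{2/L}\sin(\pi nx/L)$ with odd $n<L$, and their couplings to site $0$ are $\nu_n=(8\gamma^2/L)\sin^2(\pi n/L)$. We use $\sum_{n=1}^{L-1}\sin^{-2}(\pi n/L)=(L^2-1)/3$. For odd $L$, the symmetry $n\to L-n$ shows that odd $n$ contribute half of this sum. For even $L$, subtracting the same sum with $L$ replaced by $L/2$ leaves $L^2/4$. Eq.~(\ref{poisson}) becomes
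\beq
\overline{k^2}=
\begin{cases}
\dfrac{L(L^2-1)}{48\gamma^2m^2}+\dfrac{2L^2+3L-1}{4}, & L\text{ odd},\\[3mm]
\dfrac{L^3}{32\gamma^2m^2}+\dfrac{L(L+4)}{2}, & L\text{ even}.
\end{cases}
\eeq
These are the two formulas for the return problem conjectured in Ref.~\cite{KBZ}.

\section{Discussion}
\label{sect:discussion}

The integer that fixes the mean of the FDR also sets a lower scale for its fluctuations, and the clock enters this scale through its power spectrum. Table~\ref{table} compares three clocks. Their means agree, but the smallest fluctuations that any Hamiltonian can reach are very different.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|}
\hline
 & {\bf fixed step} & {\bf geometric} & {\bf Poissonian}\\ \hline
spectrum $S(\omega)$ & $0$ & $1-\eta$ & $1$\\
mean $\overline k$ & $N$ & $N$ & $N$\\
infimum of $\Var(k)$ & $0$ & $(1-\eta)N(N-1)$ & $N(N-1)$\\
infimum of $\Var(t)/\overline t^{\,2}$ & $0$ & $1-\eta$ & $1$\\
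\hline
\end{tabular}
\caption{Optimal fluctuations of the FDR. The infima are taken over all $H$ and $|\Psi\rangle$ at fixed $N$.}
\label{table}
\end{table}

The relation $\overline t=Nm$ might suggest that the FDR time behaves like a sum of $N$ independent steps, with a relative variance of order $1/N$. This never happens for a fixed clock with a density, since Eqs.~(\ref{laplace}) and (\ref{uncertainty}) bound the relative fluctuations from below uniformly in $N$. For gamma clocks with $\kappa\ge1$ the bound reads $\Var(t)/\overline t^{\,2}\ge\Var(\tau)/m^2$. The return is then at least as irregular as a single time step.

The variance also has a meaning in the Berry phase picture of Ref.~\cite{ZBK}. There $N$ is the averaged winding of $\tilde\phi(\omega)=\sum_ne^{in\omega}\phi_n$. Parseval's identity gives
\[
\Var(k)=\frac1{2\pi}\int_0^{2\pi}\big\langle|(-i\partial_\omega-N)\tilde\phi(\omega)|^2\big\rangle\,d\omega ,
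\]
so Eq.~(\ref{variance}) is the exact mean square deviation from uniform winding. Eq.~(\ref{upper}) quantifies, for all $N$, the suppression of resonances found in Ref.~\cite{ZBK} for two levels. At fixed $N$ and for a fixed clock with a density, the variance can diverge only if a level spacing or a weight tends to zero.

Two problems remain open. Eq.~(\ref{uncertainty}) is the best bound in terms of $N$ and $s\le1$, but for a particular clock the infimum over Hamiltonians may be larger, and we have not evaluated it in general. Furthermore, Result D requires a thinned clock. Gamma clocks with $\kappa>1$ are not thinnings~\cite{Yannaros}, so only Results A--C apply to them.

\appendix

\section{Convergence of the operator sums}
\label{app:norm}

In the Hilbert--Schmidt norm, $\Phi$ has norm $g$ and $X\mapsto PXP$ is an orthogonal projection. This settles the case $g<1$.

At $(z,\epsilon)=(1,0)$, suppose that $\Gamma(X)=\mu X$ with $|\mu|=1$. Then $X|\Psi\rangle=0$, and
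\[
\|X\|=\|P\Phi(X)P\|\le\|\Phi(X)\|\le\|X\|
\]
forces $\Phi(X)=P\Phi(X)P=\mu X$. An element $X_{jl}\ne0$ thus requires $\chi(\omega_{jl})=\mu$, which means that $e^{-i\omega_{jl}\tau}=\mu$ almost surely. Two nonzero elements $X_{jl}$ and $X_{jl'}$ in one row would give $\chi(\omega_{ll'})=1$, contrary to Eq.~(\ref{accessible}). Every row therefore has at most one nonzero element. Since all $p_l>0$, the equation $X|\Psi\rangle=0$ implies $X=0$. Hence the spectral radius of $\Gamma$ is smaller than one.

\section{Spectra of clocks}
\label{app:clocks}

\emph{Clocks with a density.} For $\omega\ne0$ we have $|\chi|<1$, so $S$ is continuous and positive there. It tends to one as $|\omega|\to\infty$. Near zero we use $|1-\chi|\le m|\omega|$ and $1-|\chi|^2=\langle1-\cos\omega(\tau_1-\tau_2)\rangle$. Fatou's lemma gives $\liminf_{\omega\to0}S\ge\Var(\tau)/m^2>0$. Thus $0<s\le1$.

\emph{Thinned clocks.} If $\chi_0$ and $S_0$ belong to the clock before thinning, then $\chi=\eta\chi_0/[1-(1-\eta)\chi_0]$. Consequently
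\[
\frac1{1-\chi}=1-\eta+\frac{\eta}{1-\chi_0}\ ,\qquad S=1-\eta+\eta S_0\ge1-\eta .
\]
The geometric clock has $\chi_0=e^{-i\omega\tau_0}$ and $S_0=0$. Cox clocks have $S\ge1$, which gives $s=1$ for gamma clocks with $\kappa\le1$.

\emph{Gamma clocks with $\kappa\ge1$.} Here $\chi=\xi^\kappa$ with $\xi=1/(1+i\omega m/\kappa)$. Put $r=|\xi|^2=\re\xi$, so that $|1-\xi|^2=1-r$. On the segment $\zeta=\xi+u(1-\xi)$, $0\le u\le1$, we have $|\zeta|^2=r+(1-r)u^2\le r+(1-r)u$. The Cauchy--Schwarz inequality, applied to $1-\chi=\kappa\int_\xi^1\zeta^{\kappa-1}d\zeta$, gives
\[
|1-\chi|^2\le\kappa^2(1-r)\int_0^1[r+(1-r)u]^{\kappa-1}du=\kappa(1-|\chi|^2).
\]
Hence $S\ge1/\kappa$, and this value is approached as $\omega\to0$.

\section{A residue identity}
\label{app:residue}

We show that
\beq
\sum_j\frac1{p_j}\Big(\sum_{l\ne j}\frac{p_j+p_l}{\omega_{jl}}\Big)^2=\sum_n\frac1{\nu_n} .
\label{residue}
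\eeq
The function $G(\lambda)=\sum_jp_j/(\lambda-E_j)$ has $N-1$ simple zeros, one between each two neighboring levels. The Schur complement formula reads
\[
\frac1{G(\lambda)}=\lambda-\langle\Psi|H|\Psi\rangle-\sum_n\frac{\nu_n}{\lambda-\lambda_n} .
\]
The zeros of $G$ are therefore the eigenvalues $\lambda_n$, all $\nu_n$ are positive, and $G'(\lambda_n)=-1/\nu_n$. We define
\[
u_j=\sum_{l\ne j}\frac{p_l}{\omega_{jl}}\ ,\qquad
h_j=\sum_{l\ne j}\frac1{\omega_{jl}}\ ,\qquad
d_j=\sum_{l\ne j}\frac{p_l}{\omega_{jl}^2},
\]
so that $G(E_j+x)=p_j/x+u_j-d_jx+O(x^2)$. The rational function $G'^2/G$ has residue $u_j^2/p_j+3d_j$ at $E_j$ and residue $-1/\nu_n$ at $\lambda_n$. It decays like $\lambda^{-3}$, so its residues sum to zero:
\[
\sum_n\frac1{\nu_n}=\sum_j\Big(\frac{u_j^2}{p_j}+3d_j\Big).
\]
The left-hand side of Eq.~(\ref{residue}) is $\sum_j(u_j^2/p_j+2u_jh_j+p_jh_j^2)$. For distinct $j,l,n$ we have
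\[
\frac1{\omega_{jl}\omega_{jn}}+\frac1{\omega_{nl}\omega_{nj}}=-\frac1{\omega_{jl}\omega_{nl}} .
\]
Collecting the coefficient of each $p_l$ in $2\sum_ju_jh_j$ with this identity gives
\[
2\sum_ju_jh_j=\sum_lp_l\Big(3\sum_{j\ne l}\frac1{\omega_{jl}^2}-h_l^2\Big)=3\sum_jd_j-\sum_jp_jh_j^2 ,
\]
and Eq.~(\ref{residue}) follows.

\end{document}
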